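\documentclass[12pt]{iopart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{rk}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clly}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Positive entropy and expansivity]{A short proof that ergodic measures
with positive entropy are expansive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of a theorem of Arbieto and Morales:
if an ergodic invariant measure of a continuous map of a compact metric space
has positive entropy, then it vanishes on all dynamical balls of some fixed radius.
The proof uses one return of a dynamical ball to itself and one inequality
for conditional entropy. It needs no ergodic theorem, local entropy formula or
structure theorem, and it extends to Borel maps of arbitrary metric spaces.
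\end{abstract}

\vspace{2pc}

\section{Introduction}

\noindent
Several authors have shown that positive entropy forces orbits to separate.
Glasner and Weiss \cite{gw} observed that a transitive system without sensitive
dependence on initial conditions has iterates uniformly close to the identity,
and so has zero entropy.
Cadre and Jacob \cite{cj} obtained pairwise sensitivity
(almost every pair of orbits separates by a fixed amount) for ergodic systems
with positive entropy on a finite partition into continuity sets.
Arbieto and Morales \cite[Theorem 4.1]{am} proved that, for continuous maps of
compact metric spaces, an ergodic invariant measure with positive entropy is
{\em expansive}: it vanishes on all dynamical balls of some fixed radius.
Their proof rests on the Brin--Katok formula \cite{bk}, and through it on the
Shannon--McMillan--Breiman theorem. So does Lacerda's recent treatment \cite{l}
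of homeomorphisms with infinite entropy.

A second route goes through structure theorems.
Huang, Lu and Ye \cite{hly} proved that an ergodic system is either pairwise
sensitive or equicontinuous on sets of almost full measure, and that in the
latter case it has discrete spectrum (see also the account in \cite{gr}).
This implies the theorem too, because discrete spectrum excludes positive entropy,
while pairwise sensitivity gives expansivity by Fubini's theorem and the triangle inequality.
By the work of Cai \cite{c} one can use rigidity in place of discrete spectrum.
Similarly, Grigoriev, Iordan, Lubin, Ince and Silva \cite{gi} established a
dichotomy between measurable sensitivity and isomorphism to a minimal uniformly
rigid isometry; for its consequence on entropy see \cite[Proposition 7.1]{hms}.

In this note we prove the theorem directly from the definition of entropy.
If a dynamical $\delta$-ball has positive measure, then it returns to itself at some
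time $p\geq1$, and ergodicity forces $f^p$ to move almost every point by at most $2\delta$.
For small $\delta$, the position of $z$ in a given finite partition then nearly
determines that of $f^p(z)$, which is incompatible with positive entropy.

Both steps have antecedents. The first is a measure-theoretic form of the
Glasner--Weiss argument, and is akin to the dichotomies just mentioned.
The second is the standard reason why rigid systems have zero entropy.
Our contribution is to join them at a single scale, with one ball,
one return time and one partition.
No equicontinuous sets or isometric models have to be constructed, and no
ergodic theorem, martingale theorem or spectral theory is used.
Besides the definition of entropy, the proof takes just two facts from the textbooks:
the monotonicity of conditional entropy and the regularity of Borel measures.
It treats finite and infinite entropy alike, and a small change removes
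both compactness and continuity.

\section{Definition of expansivity and entropy}

\noindent
Here we fix the terminology and record the standard facts to be used.

Throughout, $(X,d)$ is a metric space, $f:X\to X$ is a Borel map and $\mu$ is a Borel
probability measure which is {\em invariant}, i.e., $\mu\circ f^{-1}=\mu$.
It is {\em ergodic} if $\mu(B)\in\{0,1\}$ for all Borel sets $B$ with $f^{-1}(B)=B$.
The {\em dynamical ball} with center $x$ and radius $\delta>0$ is
$$
\Phi_\delta(x)=\{y\in X: d(f^n(y),f^n(x))\leq\delta\mbox{ for all }n\geq0\}.
$$
It is a Borel set, being a countable intersection of preimages of closed balls.

\begin{defi}
Following \cite{am}, we call $\mu$ {\em expansive} if for some $\delta>0$ one has
$\mu(\Phi_\delta(x))=0$ for every $x\in X$.
Such a $\delta$ is an {\em expansivity constant} of $\mu$.
\end{defi}

For finite Borel partitions $P$ and $Q$ of $X$ we write
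$$
H(P)=-\sum_{A\in P}\mu(A)\log\mu(A),
\qquad
H(P|Q)=H(P\vee Q)-H(Q),
$$
where $0\log0=0$ and $\vee$ denotes the common refinement.
With $P_n=\bigvee_{i=0}^{n-1}f^{-i}P$, the {\em entropy} of $\mu$ is given by
$$
h_\mu(f)=\sup_P h_\mu(f,P),
\qquad
h_\mu(f,P)=\lim_{n\to\infty}\frac{H(P_n)}{n}.
$$
The two textbook facts are the following \cite[Theorems 4.3 and 6.1]{w}.

\begin{itemize}
\item
{\em Monotonicity.} If $P,Q,R$ are finite Borel partitions and $Q$ refines $R$,
then $H(P|Q)\leq H(P|R)$.
\item
{\em Regularity.} For every Borel set $A$ and every $\epsilon>0$ there is a
closed set $K\subset A$ with $\mu(A\setminus K)<\epsilon$.
\end{itemize}

We also need recurrence in its simplest form. We include the classical proof.

\begin{lemma}
\label{recurrence}
Let $A$ be a Borel set with $\mu(A)>0$.
Then $\mu(A\cap f^{-p}(A))>0$ for some $p\geq1$.
If $\mu$ is ergodic, then almost every forward orbit meets $A$.
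\end{lemma}

\noindent{{\bf Proof.}}
The sets $f^{-n}(A)$, $n\geq0$, have the same positive measure, so two of them meet in a set of
positive measure. This set has the form $f^{-n}(A\cap f^{-p}(A))$ with $p\geq1$,
which gives the first assertion.
For the second, $B=\bigcap_{m\geq0}\bigcup_{n\geq m}f^{-n}(A)$
satisfies $f^{-1}(B)=B$ and $\mu(B)\geq\mu(A)$, so $\mu(B)=1$.
\opensquare

\section{Two properties of invariant measures}

\noindent
This section contains the two halves of the argument.
The first says that an ergodic measure is expansive as soon as the iterates of $f$
stay away from the identity.

\begin{prop}
\label{criterion}
Let $\mu$ be ergodic and $\delta>0$.
Suppose that for every $p\geq1$ there is a Borel set $E_p$ with $\mu(E_p)>0$ such that
\begin{equation}
\label{moves}
d(z,f^p(z))>2\delta,\qquad\forall z\in E_p.
\end{equation}
Then $\delta$ is an expansivity constant of $\mu$.
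\end{prop}

\noindent{{\bf Proof.}}
Suppose that $\Phi=\Phi_\delta(x)$ has positive measure for some $x\in X$.
By Lemma \ref{recurrence} there is $p\geq1$ with $\mu(\Phi\cap f^{-p}(\Phi))>0$,
and almost every orbit meets $E_p$.
Hence there are $y\in\Phi\cap f^{-p}(\Phi)$ and $n\geq0$ with $z=f^n(y)\in E_p$.
Since $y$ and $f^p(y)$ belong to $\Phi$, both $z=f^n(y)$ and
$f^p(z)=f^n(f^p(y))$ are within $\delta$ of $f^n(x)$.
This contradicts (\ref{moves}).
\opensquare

\vspace{5pt}

For the second half, let $P=\{A_1,\dots,A_r\}$ be a Borel partition of $X$.
The points which $f^p$ sends to another element of $P$ form the set
$$
D_p=\bigcup_{i\neq j}\left(A_i\cap f^{-p}(A_j)\right).
$$

\begin{prop}
\label{entropy}
If $h_\mu(f,P)>0$, then $\inf_{p\geq1}\mu(D_p)>0$.
\end{prop}

\noindent{{\bf Proof.}}
Fix $p\geq1$. For $n\geq p$ the partition $P_n$ refines $f^{-(n-p)}P$, so
monotonicity and invariance give
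$$
H(P_{n+1})-H(P_n)=H(f^{-n}P|P_n)\leq H(f^{-n}P|f^{-(n-p)}P)=H(f^{-p}P|P).
$$
Summing over $p\leq n<N$, dividing by $N$ and letting $N\to\infty$ we get
\begin{equation}
\label{twotimes}
h_\mu(f,P)\leq H(P\vee f^{-p}P)-H(P),\qquad\forall p\geq1.
\end{equation}
Now suppose that $\mu(D_{p_k})\to0$ for some positive integers $p_k$, not necessarily distinct.
Then $\mu(A_i\cap f^{-p_k}(A_j))$ tends to $0$ if $j\neq i$, and therefore to
$\mu(A_i)$ if $j=i$.
As $t\log t$ is continuous on $[0,1]$, it follows that $H(P\vee f^{-p_k}P)\to H(P)$.
Thus $h_\mu(f,P)=0$ by (\ref{twotimes}).
\opensquare

\section{Applications}

\noindent
We first combine the two propositions to obtain the theorem of Arbieto and Morales.
Then we weaken its hypotheses and revisit two other statements of \cite{am}.

\begin{thm}
\label{main}
Let $f$ be a continuous map of a compact metric space $X$ and let $\mu$ be an
ergodic invariant probability measure with $0<h_\mu(f)\leq\infty$.
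Then there is $\delta>0$ such that $\mu(\Phi_\delta(x))=0$ for every $x\in X$.
\end{thm}

\noindent{{\bf Proof.}}
Take a Borel partition $P=\{A_1,\dots,A_r\}$ with $h_\mu(f,P)>0$.
By Proposition \ref{entropy} there is $\epsilon>0$ such that $\mu(D_p)>2\epsilon$ for all $p\geq1$.
By regularity there are closed sets $K_i\subset A_i$ whose union $K$ satisfies
$\mu(X\setminus K)<\epsilon$.
These sets are compact and pairwise disjoint, so there is $\delta>0$ such that
\begin{equation}
\label{separated}
d(a,b)>2\delta\quad\mbox{whenever }a\in K_i,\ b\in K_j\mbox{ and }i\neq j.
\end{equation}
For $p\geq1$ put $E_p=D_p\cap K\cap f^{-p}(K)$. By invariance,
$$
\mu(E_p)\geq\mu(D_p)-2\mu(X\setminus K)>0.
$$
If $z\in E_p$, then $z\in K_i$ and $f^p(z)\in K_j$ for some $i\neq j$, so
$d(z,f^p(z))>2\delta$. Proposition \ref{criterion} completes the proof.
\opensquare

\vspace{5pt}

\begin{rk}
\label{general}
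Theorem \ref{main} holds for every Borel map of every metric space.
\end{rk}

Indeed, continuity was never used, and compactness served only to get (\ref{separated}).
In general, choose the closed sets $K_i$ as above and put
$$
K_i^\delta=\{a\in K_i: d(a,K\setminus K_i)>2\delta\},
$$
where $d(a,\emptyset)=\infty$.
Since $K\setminus K_i=\bigcup_{j\neq i}K_j$ is closed, the Borel sets $K_i^\delta$
increase to $K_i$ as $\delta$ decreases to $0$.
So, for small $\delta$, their union still has measure greater than $1-\epsilon$.
They satisfy (\ref{separated}), and the rest of the proof applies with $K_i^\delta$ in place of $K_i$.

\vspace{5pt}

Proposition \ref{criterion} does not involve entropy. It also accounts for
the expansive measures with zero entropy found in \cite[Example 4.2]{am}.

\begin{ex}
Let $f$ be a Denjoy map, i.e., an orientation-preserving homeomorphism of
$\mathbb{R}/\mathbb{Z}$ which has irrational rotation number and is not transitive.
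Then its invariant probability measure is expansive.
\end{ex}

\noindent{{\bf Proof.}}
We use the following classical facts \cite{kh}: the invariant measure $\mu$ is unique,
hence ergodic; its support is a Cantor set; and each complementary arc $I$
satisfies $f^p(I)\cap I=\emptyset$ for all $p\geq1$.
Fix such an arc, of length $\ell$, and take $0<4\delta<\min\{\ell,1-\ell\}$.
If $f^p$ moved both endpoints of $I$ by at most $2\delta$, then, as it preserves
orientation, $f^p(I)$ would contain the midpoint of $I$.
So for each $p\geq1$ the open set $E_p=\{z: d(z,f^p(z))>2\delta\}$ contains an endpoint of $I$.
This endpoint lies in the support of $\mu$, whence $\mu(E_p)>0$ and
Proposition \ref{criterion} applies.
\opensquare

\vspace{5pt}

Finally, Remark \ref{general} extends \cite[Theorem 4.4]{am}, which concerns the
{\em stable classes}
$$
W^s(x)=\left\{y\in X:\lim_{n\to\infty}d(f^n(y),f^n(x))=0\right\}.
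$$
The deduction from expansivity is the one given in \cite{am}.

\begin{clly}
If $\mu$ is an ergodic invariant probability measure with positive entropy of a
Borel map of a metric space $X$, then $\mu(W^s(x))=0$ for every $x\in X$.
\end{clly}

\noindent{{\bf Proof.}}
By Remark \ref{general} the measure has an expansivity constant $\delta$.
The Borel set $W^s(x)$ is contained in $\bigcup_{j\geq0}f^{-j}(\Phi_\delta(f^j(x)))$,
and each set in this union has measure zero by invariance.
\opensquare

\end{document}
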